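\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Geodesic rays with small intersection numbers]{An elementary construction of geodesic rays with small intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an orientable surface with genus $g$, $p$ punctures and complexity $\omega=3g+p-4>0$. Aougab and Taylor showed that the curve graph of $S$ contains a geodesic ray along which vertices at distance $k$ intersect $O(\omega^{k-2})$ times. We prove their theorem using only elementary properties of intersection number, with no subsurface projections and no bounded geodesic image theorem. The proof gives the explicit bound $600(9\omega+28)^{k-2}$ for every subsegment of length $k$.
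\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,p}$ be the orientable surface with genus $g$ and $p$ punctures, and write $\omega=\omega(g,p)=3g+p-4$. By a \textit{curve} we mean an essential, non-peripheral simple closed curve on $S$, usually taken up to isotopy. The \textit{curve graph} $\C(S)$ has a vertex for each curve, and distinct curves are adjacent when their geometric intersection number $i(\cdot,\cdot)$ is zero. We write $d$ for its path metric.

Curves that are far apart in $\C(S)$ must intersect many times. Surgery gives $d(\alpha,\beta)\le 2\log_2 i(\alpha,\beta)+2$ for intersecting curves (Lickorish \cite{Lickorish}, Hempel \cite{Hempel}). Aougab \cite{Aougab} showed that for fixed $\lambda\in(0,1)$ and large $\omega$, curves at distance $k\ge3$ intersect more than $\omega^{\lambda(k-2)}$ times. Margalit asked whether a closed surface of genus $g$ carries curves at distance $k$ that intersect only $O(g^{k-2})$ times, and Aougab and Taylor answered with the following theorem.

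\begin{theorem}[Aougab--Taylor \cite{AT}]\label{main}
There is a universal constant $B$ such that, whenever $\omega>0$, the graph $\C(S)$ contains a geodesic ray $v_0,v_1,v_2,\ldots$ with
\[ i(v_i,v_j)\le \epsilon(\epsilon B)^{2j-5}\omega^{j-i-2}+O\left(\omega^{j-i-4}\right) \qquad (i\le j). \]
Here $\epsilon=1$ for $g\ge1$ and $\epsilon=4$ for $g=0$.
\end{theorem}

For the single pair $(i,j)=(0,2)$, the exponent $2j-5$ has to be read as $0$. Otherwise, since $B\ge3$ in \cite{AT}, the right side would be less than $1$ for large $\omega$, which no geodesic allows. Our ray has the least possible intersection number for this pair.

This note gives an elementary proof of Theorem \ref{main}, in a stronger form whose constants are explicit and depend only on $j-i$.

\begin{theorem}\label{explicit}
Whenever $\omega>0$, the graph $\C(S)$ contains a geodesic ray $v_0,v_1,v_2,\ldots$ with
\[ i(v_i,v_j)\le 600\,(9\omega+28)^{j-i-2} \qquad (i\le j). \]
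Moreover $i(v_0,v_2)=1$ if $g\ge1$, and $i(v_0,v_2)=2$ if $g=0$.
\end{theorem}

Like Aougab and Taylor, we start from a path of length $3$ with filling endpoints and extend it by Dehn twists. They show that the result is geodesic using the bounded geodesic image theorem of Masur and Minsky \cite{MM2}, in Webb's uniform version \cite{Webb}, which rests on the uniform hyperbolicity of curve graphs. (Jin \cite{Jin} later gave a proof by bicorn curves.) The same tool is used for products of twists about a filling pair in \cite{Mangahas, AT2}, and by Baik and Kim \cite{BK}, whose geodesic axes are of the same type as our ray.

We replace this tool by a count of crossings. Along with the ray we build curves $\alpha_1,\alpha_2,\ldots$, and we define the \textit{height} of a curve $c$ as the first index at which the sequence $i(c,\alpha_k)$ stops decreasing. The count shows that heights of disjoint curves differ by at most $1$. Since $v_k$ has height $k$ for $k\ge 1$, the ray admits no shortcut. We also do without the minimally intersecting filling pairs of Aougab and Huang \cite{AH} and the analysis of their complementary polygons: the initial path is drawn on a small surface and then carried along as topology is added.

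Several ingredients are borrowed. Enlarging a filling pair by a connected sum at a crossing, or by a pair of punctured bigons, is a device from \cite{AH, AT, AT2}. Sorting curves by which of two fixed curves they cross more often comes from the ping-pong arguments of Ishida \cite{Ishida} and Hamidi-Tehrani \cite{HT}. The height is a discrete analogue of the balance time of Masur and Minsky \cite{MM1}, and estimates like Lemma \ref{product} are folklore.

\section{Preliminaries}

The \textit{faces} of two transverse simple closed curves $\alpha,\beta$ are the pieces obtained by cutting the surface along $\alpha\cup\beta$. We say that $\alpha$ and $\beta$ \textit{fill} if they cross, every face is a disk with at most one puncture, and no face is an unpunctured bigon. Two isotopy classes fill if they have such representatives.

We quote three textbook facts \cite[Proposition 1.7, Lemma 3.3, Proposition 3.4]{FM}, and nothing else. First, transverse simple closed curves with no unpunctured bigon face are in minimal position. In particular, the members of a filling pair are essential and non-peripheral. Second, given two curves in minimal position, any third curve can be isotoped into minimal position with both. Third, if $T_\alpha$ is the Dehn twist about $\alpha$, then all curves $c,c'$ and all $N\ge1$ satisfy the \textit{twist inequality}
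\begin{equation}\label{twist}
\left|\, i(c,T_\alpha^N(c'))-N\, i(c,\alpha)\, i(c',\alpha)\right|\le i(c,c').
\end{equation}

The right side of \eqref{twist} can be controlled by a filling pair, independently of the surface.

\begin{lemma}\label{product}
Suppose that $\alpha$ and $\beta$ fill, and put $\|c\|=i(c,\alpha)+i(c,\beta)$. Then any curves $c,c'$ satisfy $\|c\|>0$ and
\[ i(c,c')\le 2\,\|c\|\,\|c'\|. \]
\end{lemma}

\begin{proof}
Put each of $c,c'$ in minimal position with $\alpha$ and $\beta$, with no point on three of the four curves. No curve fits inside a face. Hence $\|c\|,\|c'\|>0$, and $\alpha\cup\beta$ cuts $c$ into $\|c\|$ arcs and $c'$ into $\|c'\|$ arcs.

In each face mark an interior point off $c\cup c'$, taking the puncture if there is one. Choose a thin collar of the boundary of the face, which each arc of $c'$ in the face meets in two short segments running straight across. Each arc of $c$ in the face cuts off a disk missing the marked point, and these disks are disjoint or nested. Push the arcs across their disks, innermost first and fixing endpoints, until each runs in the collar parallel to an embedded interval of the boundary. An arc of $c$ now crosses each short segment at most once, and so meets each arc of $c'$ at most twice.
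\end{proof}

\section{Filling curves with few intersections}

To build the initial path we use two local operations. Each raises $i(\alpha,\beta)$ and $\omega$ by the same amount.

\begin{lemma}\label{moves}
Suppose that $\alpha$ and $\beta$ fill $S_{g,p}$, and let $z\in\alpha\cap\beta$. By changing the surface and the curves in an arbitrarily small disk about $z$, one can obtain a filling pair on $S_{g+1,p}$ with three more crossings, or one on $S_{g,p+2}$ with two more crossings.
\end{lemma}

\begin{proof}
We use two model filling pairs. Each has a crossing $z'$ whose four corners lie in four distinct unpunctured faces.

\textit{The torus model.} Label $(s,t)\in\mathbb Z^2$ by $s+2t \bmod 5$, and divide $\mathbb R^2$ by the lattice of points labeled $0$. Since $1$ and $2$ each generate $\mathbb Z/5$, the horizontal lines of the integer grid project to one simple closed curve, and so do the vertical lines. There are five crossings and five square faces. Let $z'$ be the origin. The four squares at $z'$ are distinct, because their lower left corners have labels $0,-1,-2,-3$.

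\textit{The sphere model.} In $\mathbb R^2\cup\{\infty\}$ take the cross formed by
\begin{equation}\label{cross}
\partial\big([-3,3]\times[-1,1]\big) \quad\text{and}\quad \partial\big([-1,1]\times[-3,3]\big).
\end{equation}
There are four crossings. The four arms are bigons, and the central and outer faces are quadrilaterals. Let $z'=(1,1)$, and puncture the left and bottom arms.

Now remove small disks about $z$ and $z'$ and glue the boundary circles, joining the ends of $\alpha$ to those of one model curve and the ends of $\beta$ to those of the other. This gives two simple closed curves on the required surface, with the required number of crossings. The model faces away from $z'$ survive; they are squares or punctured bigons. Every other face comes from a face of $\alpha\cup\beta$ by truncating its corners at $z$, if any, and attaching a separate unpunctured disk along each truncating arc. This preserves the topological type of the face and does not lower its number of corners. So the new pair fills.
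\end{proof}

\begin{lemma}\label{seed}
If $\omega>0$, there are curves $\alpha,x,y,\beta$ on $S$ such that:
\begin{enumerate}
\item $\alpha$ and $\beta$ fill, and $i(\alpha,\beta)\le\omega+3$;
\item $i(\alpha,x)=i(x,y)=i(y,\beta)=0$;
\item $i(x,\beta)\le8$ and $i(\alpha,y)\le2$, with $i(\alpha,y)=1$ if $g\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Once four such curves are drawn on a surface, we can apply Lemma \ref{moves} in a disk missing $x\cup y$. This preserves (1)--(3). It also keeps $x$ and $y$ essential and non-peripheral, since it only adds genus or punctures to their complements. So it suffices to treat $S_{0,5}$, $S_{0,6}$, $S_{1,2}$, $S_{1,3}$, $S_{2,0}$ and $S_{2,1}$.

For the two spheres, let $\alpha$ and $\beta$ be the curves \eqref{cross}, in that order. Put punctures at $(\pm2,0)$, $(0,\pm2)$ and $(0,\frac12)$, and for $S_{0,6}$ also at $\infty$. Let $x$ bound a thin neighborhood of the segment from $(-2,0)$ to $(2,0)$, and let $y$ bound one of the segment from $(0,\frac12)$ to $(0,2)$. Then $\alpha$ and $\beta$ fill, (2) holds, $|\alpha\cap\beta|=|x\cap\beta|=4$ and $|\alpha\cap y|=2$.

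For the other four surfaces, start on $S_{1,0}$ or $S_{1,1}$ with $\alpha$ and $\beta$ crossing once, and let $y$ be a parallel copy of $\beta$. One application of Lemma \ref{moves}, away from $y$, produces the desired surface. Now $\alpha$ and $\beta$ fill, with at most $\min\{4,\omega+2\}$ crossings, while $y$ still misses $\beta$ and crosses $\alpha$ once. Let $x$ bound a thin regular neighborhood of $\alpha\cup y$. It has a one-holed torus on one side, and a handle or at least two punctures on the other, so it is a curve. It misses $\alpha\cup y$, and $|x\cap\beta|=2|\alpha\cap\beta|\le8$.
\end{proof}

\section{Warm-up}

The following lemma takes the place of the bounded geodesic image theorem. We illustrate it with curves at distance $4$ before turning to rays.

\begin{lemma}\label{key}
Suppose that $\alpha$ and $\beta$ fill. If curves $c,c'$ satisfy
\[ i(c,\beta)\le i(c,\alpha) \quad\text{and}\quad i(c',T_\alpha^9(\beta))\le i(c',\alpha), \]
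then $i(c,c')>0$.
\end{lemma}

\begin{proof}
Put $c''=T_\alpha^{-9}(c')$, so that $i(c'',\beta)\le i(c'',\alpha)$. In the notation of Lemma \ref{product}, we have $0<\|c\|\le 2\,i(c,\alpha)$ and $0<\|c''\|\le 2\,i(c'',\alpha)$. That lemma gives $i(c,c'')\le 8\,i(c,\alpha)\,i(c'',\alpha)$, and so by \eqref{twist},
\[ i(c,c')\ge 9\,i(c,\alpha)\,i(c'',\alpha)-i(c,c'')\ge i(c,\alpha)\,i(c'',\alpha)>0. \qedhere \]
\end{proof}

Take $\alpha,x,y,\beta$ from Lemma \ref{seed}. By Lemma \ref{key}, every curve missing $\beta$ intersects every curve missing $T_\alpha^9(\beta)$. Hence $\beta,\,y,\,x,\,T_\alpha^9(y),\,T_\alpha^9(\beta)$ is a geodesic of length $4$. By \eqref{twist}, its endpoints intersect $9\,i(\alpha,\beta)^2\le9(\omega+3)^2$ times.

\section{Rays with small intersection numbers}

Fix $S$ with $\omega>0$, take $\alpha,x,y,\beta$ from Lemma \ref{seed}, and let $n=i(\alpha,\beta)$. Set $v_0=\alpha$ and $(\alpha_1,v_1,v_2,\alpha_2)=(\alpha,x,y,\beta)$. For $k\ge2$ define
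\[ \alpha_{k+1}=T_{\alpha_k}^9(\alpha_{k-1}), \qquad v_{k+1}=T_{\alpha_k}^9(v_{k-1}). \]
Then for every $k\ge1$:
\begin{enumerate}
\item[(a)] $\alpha_k$ and $\alpha_{k+1}$ fill, and $i(\alpha_k,\alpha_{k+1})=n$;
\item[(b)] $i(\alpha_k,v_k)=i(v_k,v_{k+1})=i(v_{k+1},\alpha_{k+1})=0$;
\item[(c)] $i(\alpha_k,v_{k+1})\le8$ and $i(v_k,\alpha_{k+1})\le8$.
\end{enumerate}
Indeed, these conditions on the quadruple $(\alpha_k,v_k,v_{k+1},\alpha_{k+1})$ hold for $k=1$, and they are unaffected by reversing the quadruple. If they hold for $k-1$, then $T_{\alpha_k}^9$ fixes $\alpha_k$ and $v_k$, so it carries $(\alpha_k,v_k,v_{k-1},\alpha_{k-1})$ to $(\alpha_k,v_k,v_{k+1},\alpha_{k+1})$, and they hold for $k$.

Define the \textit{height} of a curve $c$ by
\[ h(c)=\min\{\,k\ge1 : i(c,\alpha_k)\le i(c,\alpha_{k+1})\,\}. \]
It is finite because a sequence of non-negative integers cannot decrease forever.

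\begin{lemma}\label{height}
Let $c$ and $c'$ be curves.
\begin{enumerate}
\item If $i(c,\alpha_k)=0$, then $h(c)=k$.
\item If $i(c,c')=0$, then $|h(c)-h(c')|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for $k=1$, so let $k\ge2$ and write $m_l=i(c,\alpha_l)$. Since $\alpha_{k-1}$ and $\alpha_k$ fill, $m_{k-1}>m_k=0$. By \eqref{twist},
\[ m_{l-1}+m_{l+1}\ge 9n\,m_l\ge 2m_l \qquad (l\ge2), \]
so $m_l>m_{l+1}$ implies $m_{l-1}>m_l$. Thus $m_1>\dots>m_k=0$, and $h(c)=k$.

(2) Suppose that $h(c')\ge h(c)+2$, and put $k=h(c)+1$. The definition of height gives $i(c,\alpha_{k-1})\le i(c,\alpha_k)$ and, as $k<h(c')$, also $i(c',\alpha_{k+1})<i(c',\alpha_k)$. Lemma \ref{key}, applied to the filling pair $\alpha_k,\alpha_{k-1}$, shows that $i(c,c')>0$.
\end{proof}

\begin{lemma}\label{geodesic}
The sequence $v_0,v_1,v_2,\ldots$ is a geodesic ray in $\C(S)$.
\end{lemma}

\begin{proof}
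Consecutive terms are disjoint by (b), so it is enough to show that $d(v_0,v_j)\ge j$ for all $j\ge2$. By Lemma \ref{height}(1), the curve $v_0=\alpha_1$ and all its neighbors have height $1$, while $v_j$ has height $j$. By Lemma \ref{height}(2), a path from $v_0$ to $v_j$ therefore needs at least $j-1$ edges after its first.
\end{proof}

It remains to bound the intersection numbers along the ray.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $q=9\omega+28$, so that $q\ge9n+1$, and fix $i\ge0$. We show by induction that for all $k\ge\max\{i,1\}$,
\[ i(v_i,\alpha_k)\le 8q^{k-i-1} \quad\text{and}\quad i(v_i,v_k)\le 600\,q^{k-i-2}. \]
For the first value of $k$, both intersection numbers vanish. For the second, they are at most $8$ and $0$ if $i\ge1$, and at most $n$ and $2$ if $i=0$, so the bounds hold. If they hold for $k-1$ and $k$, then \eqref{twist}, (a) and (c) give
\begin{align*}
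i(v_i,\alpha_{k+1}) &\le 9n\, i(v_i,\alpha_k)+i(v_i,\alpha_{k-1})\\
 &\le 8(9n+1)\,q^{k-i-1}\le 8q^{k-i},\\
i(v_i,v_{k+1}) &\le 72\, i(v_i,\alpha_k)+i(v_i,v_{k-1})\\
 &\le (576+600q^{-2})\,q^{k-i-1}\le 600\,q^{k-i-1}.
\end{align*}
This finishes the induction. Finally, $i(v_0,v_2)=i(\alpha,y)$ is positive by Lemma \ref{geodesic}, and it is even when $g=0$. Lemma \ref{seed}(3) then gives its stated value.
\end{proof}

\begin{corollary}
Theorem \ref{main} holds with $B=22200$ and with no error term.
\end{corollary}

\begin{proof}
If $j-i\le1$ then $i(v_i,v_j)=0$, and we have just seen that $i(v_0,v_2)\le\epsilon$. In all other cases $j-i\ge2$ and $j\ge3$, so $1\le j-2\le 2j-5$. Since $9\omega+28\le37\omega$ and $B=600\cdot37$, Theorem \ref{explicit} gives
\[ i(v_i,v_j)\le 600\cdot37^{\,j-2}\,\omega^{j-i-2}\le \epsilon(\epsilon B)^{2j-5}\,\omega^{j-i-2}. \qedhere \]
\end{proof}

\end{document}
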